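\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\vec{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title{Riemann--Roch Theory for Orientations of Matroid Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chip-firing, partial orientation, cycle--cocycle reversal system, Riemann--Roch theorem, valuated matroid, tropical linear space, tropical vector bundle.}

\begin{document}

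\begin{abstract}
Backman described the Baker--Norine rank on a graph by counting the path reversals needed to make a partial orientation acyclic. We extend his theorem to networks in which each edge is an arbitrary valuated matroid, or more generally an M-concave function, on any number of vertices. We classify the partial orientations of such a network up to edge pivots, cycle reversals and cocycle reversals, and we prove a Riemann--Roch formula in which matroid duality plays the role of Serre duality. Among weighted families of sets of equal size, the valuated matroids are exactly the edges for which the path reversal theorem always holds. The theorem is also sharper for graphs, since every edge pivot can be made before the first path is reversed. As applications, we obtain a Grassmann formula for arbitrary pairs of tropical linear spaces, and a Riemann--Roch theorem for bundles on metric graphs whose transition maps are valuated matroids.
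\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Riemann--Roch theory of Baker and Norine \cite{BN} concerns \emph{divisors} on a connected graph $G$, that is, integer vectors indexed by the vertices. A divisor $D$ is \emph{linearly equivalent} to $D-\Delta f$, where $\Delta$ is the Laplacian and the integer vector $f$ records how often each vertex fires. The \emph{rank} $r(D)$ is defined so that $r(D)+1$ is the least number of chips whose removal leaves a divisor with no nonnegative representative. Writing $g$ for the genus of $G$ and $K(v)=\deg(v)-2$, they proved that
\[
r(D)-r(K-D)=\deg(D)-g+1.
\]

Graph orientations give another way into this theory. Gioan \cite{Gio} studied orientations up to the reversal of directed cycles and directed cuts, and the resulting classes correspond to the divisor classes of degree $g-1$ \cite{ABKS}. Backman \cite{Bac} reached the lower degrees by allowing unoriented edges and a new move, the edge pivot. His main theorem says that if $D_\cO$ is the indegree vector of a partial orientation $\cO$ minus $\one$, then $r(D_\cO)+1$ is the least number of directed path reversals which make $\cO$ acyclic, the other three moves being free. He deduced the Riemann--Roch formula from this description. For a recent use of it, see Manjunath \cite{Man}.

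Both subjects have been extended, but separately. Reversal classes have been studied for regular and oriented matroids \cite{BBY,GY}, without a notion of rank. Riemann--Roch theorems are known for metric graphs \cite{GK,MZ} and metrized complexes \cite{AB}. Gross, Ulirsch, and Zakharov \cite{GUZ} proved one for tropical vector bundles with monomial transition matrices, by reducing to rank one on a covering graph. There are also abstract settings in which a Riemann--Roch formula follows from suitable hypotheses, or holds for a formally defined dual \cite{AM,JM,FF}.

We show that Backman's theory rests only on the matroid exchange axiom. In a \emph{matroid network} $H$, each edge is a valuated matroid \cite{DW}, or more generally an M-concave function \cite{Mur}, on a subset of the vertices. No representability or periodicity is assumed. A full orientation selects a basis of each edge, all of them optimal for one potential on the vertices, and its arcs are the exchanges which preserve optimality. The rank of a divisor is defined through its \emph{sections}, which replace the functions $f$ with $\Delta f\le D$. The definitions are in Section~\ref{notation}, and for graphs they reduce to the usual ones. Our main result is the following.

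\begin{theorem}\label{path}
Let $\cO$ be a partial orientation of a matroid network. If edge pivots, cycle reversals and cocycle reversals are free, then the least number of directed path reversals which make $\cO$ acyclic is $r(D_\cO)+1$. The minimum is attained by a sequence in which all edge pivots and cycle reversals precede the first path reversal.
\end{theorem}

For graphs, the first assertion is Backman's theorem. The second strengthens it, as his argument may require new pivots before every path. Theorem~\ref{path} is best possible in two respects. The cocycle reversals cannot also be moved to the beginning (Example~\ref{chain}), and the theorem fails if we admit as an edge any weighted family of equal-sized sets which is not a valuated matroid (Theorem~\ref{converse}).

The proof needs a description of the classes generated by the free moves. In our conventions, firing changes the potential and leaves the divisor fixed. The next statement therefore contains the theorems of Gioan and Backman on linear equivalence.

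\begin{theorem}\label{equiv}
Two partial orientations of a matroid network are related by edge pivots, cycle reversals and cocycle reversals if and only if they have the same divisor.
\end{theorem}

Dualizing every edge of $H$ gives a network $H^*$ on the same vertices. An edge of a graph is self-dual, which is why only one rank function occurs in the formula of Baker and Norine.

\begin{theorem}\label{RR}
For every divisor $D$ on a matroid network $H$,
\[
r_H(D)-r_{H^*}(K-D)=\deg(D)-g+1.
\]
\end{theorem}

Networks with only two edges already give a result which appears to be new. Let $\T=\R\cup\{-\infty\}$. For $Z\subset\T^n$, let $\tau(Z)$ be the least size of a set of coordinates which meets the support of every vector in $Z$ other than $(-\infty,\dots,-\infty)$. The analogous quantity for a linear subspace over a field is its dimension.

\begin{theorem}\label{grassmann}
If $L_1,L_2\subset\T^n$ are tropical linear spaces of dimensions $d_1$ and $d_2$, then
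\[
\tau(L_1\cap L_2)-\tau(L_1^\perp\cap L_2^\perp)=d_1+d_2-n.
\]
\end{theorem}

The intersections here are set-theoretic. They need not be transverse, and they need not be tropical linear spaces. In Section~\ref{bundles} we apply Theorem~\ref{RR} to bundles of rank $n$ on a metric graph. Their transition maps may be the tropicalizations of arbitrary invertible matrices, or may be non-representable.

We use several ideas from earlier work. The four moves are modelled on those of \cite{Gio,Bac}, and the last step in the proof of Theorem~\ref{RR} is the formal argument of \cite{BN}. Lemmas~\ref{exchange}--\ref{local} are standard in discrete convex analysis, and Algorithm~\ref{augment} is a version of the augmenting path method for valuated matroid intersection \cite{Mur96}. When $D=0$ and all edges are valuated matroids of rank one, Theorem~\ref{RR1} is the criterion for tropical independence of the columns of a matrix \cite{DSS,IR,AGG}. Our topological proof is in the spirit of the proofs of that criterion by Sperner's lemma \cite{DSS} and by nonlinear Perron--Frobenius theory \cite{AGG}. Finally, our matroids have the vertices as their ground set. This is a different direction from the extension to oriented matroids on the edge set proposed in \cite{Bac}, which we do not address.

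\section{Notation and terminology}\label{notation}

\textbf{Networks:} Let $V$ be a finite non-empty set of vertices. A \emph{divisor} is an element of $\Z^V$, and a \emph{potential} is an element of $\R^V$. We write $(v)$ for a unit vector, $\chi_S$ for the incidence vector of $S\subset V$, and $\one=\chi_V$. We put $x(S)=\sum_{v\in S}x(v)$, $\deg(x)=x(V)$ and $\deg^+(x)=\sum_v\max(x(v),0)$. The symbols $\le$, $\wedge$ and $\vee$ denote coordinatewise order, minimum and maximum.

For $\mu:\Z^V\to\T$, let $\dom\mu$ be the set where $\mu$ is finite. The function $\mu$ is \emph{M-concave} if $\dom\mu\ne\emptyset$ and, whenever $x,y\in\dom\mu$ and $x(u)<y(u)$, there is a vertex $v$ with $x(v)>y(v)$ and
\begin{equation}\label{EX}
\mu(x)+\mu(y)\le\mu\bigl(x+(u)-(v)\bigr)+\mu\bigl(y-(u)+(v)\bigr).
\end{equation}
Repeated exchanges show that all elements of $\dom\mu$ have the same degree $\rho(\mu)$. If $\dom\mu\subset\{0,1\}^V$, then $\mu$ is a \emph{valuated matroid} of rank $\rho(\mu)$.

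A \emph{matroid network} $H$ on $V$ is a finite family of \emph{edges} $e$. Each edge has a set of ends $V_e\subset V$ and an M-concave function $\mu_e$ with $\dom\mu_e\subset\Z^{V_e}$. We require that $\mu_e(x)+f\cdot x$ be bounded above for every potential $f$, which is automatic if the domain is finite. The \emph{genus} and the \emph{canonical divisor} are
\[
g=\sum_e\rho(\mu_e)-|V|+1,\qquad K=\sum_e\chi_{V_e}-2\cdot\one.
\]
The \emph{dual network} $H^*$ has the same ends and the functions $\mu_e^*(x)=\mu_e(\chi_{V_e}-x)$.

Let $B_e^f$ be the set of maximizers of $\mu_e(x)+f\cdot x$. Potentials with entries $\pm C$ show that $\mu_e(x)+C\|x\|_1$ is bounded above for every $C$. Hence $B_e^f$ is non-empty, and it stays within a finite set as $f$ ranges over a bounded set. Let $m_e^f$ be the coordinatewise minimum of $B_e^f$, and let $m^f=\sum_em_e^f$. None of these change when a constant is added to $f$. For all $h$ sufficiently close to $f$ we have
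\begin{equation}\label{near}
B_e^h\subset B_e^f\quad\text{for all }e,\qquad\text{and so}\qquad m^h\ge m^f.
\end{equation}
A potential $f$ is \emph{generic} if every $B_e^f$ is a single point. The other potentials lie on countably many hyperplanes, so the generic ones are dense.

\textbf{Rank:} The \emph{support} of $s\in\T^V$ is the set of its finite coordinates. We call $s$ a \emph{section} of a divisor $D$ if $\supp s\neq\emptyset$ and $m^f\le D$ on $\supp s$ for every potential $f$ which agrees with $s$ on $\supp s$. In particular, a \emph{finite section} is a potential $s$ with $m^s\le D$. The \emph{rank} $r(D)=r_H(D)$ is given by
\[
r(D)+1=\min\{\deg(E): E\ge0,\ D-E\text{ has no section}\}.
\]
Theorem~\ref{RR1} will show that such divisors $E$ exist.

\textbf{Orientations:} Let $P_e^f$ be the set of $z\in\Z^V$ such that $m_e^f\le z\le y$ for some $y\in B_e^f$. A \emph{partial orientation} is a pair $\cO=(x,f)$, where $f$ is a potential and $x=(x_e)$ with $x_e\in P_e^f$. It is \emph{full} if $x_e\in B_e^f$ for all $e$. Its divisor is $D_\cO=\sum_ex_e-\one$, which has degree $g-1$ when $\cO$ is full. A vertex $v$ is a \emph{source} if $x_e(v)=m_e^f(v)$ for all $e$.

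For $u\ne v$, there is an \emph{arc} $u\to v$ with label $e$ if $x_e+(u)-(v)\in P_e^f$. Directed paths and cycles are made of labelled arcs and do not repeat vertices. We call $(x,f)$ \emph{acyclic} if there is a full orientation $(y,f)$ without directed cycles such that $x_e\le y_e$ for all $e$. We write $\cN$ for the set of divisors of acyclic full orientations.

Each of the following moves is allowed when its result is a partial orientation.
\begin{itemize}
\item An \emph{edge pivot} at $v$ subtracts $(v)$ from one $x_e$ and adds it to another.
\item A \emph{path reversal} or \emph{cycle reversal} adds $(u)-(v)$ to $x_e$ for every arc $u\to v$ of a directed path or cycle, where $e$ is the label of that arc.
\item A \emph{cocycle reversal} replaces $(x,f)$ by $(x,f+t\chi_S)$, where $S\subset V$ and $t\in\R$. Here we require $(x,f+t'\chi_S)$ to be a partial orientation for all $t'$ between $0$ and $t$.
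\end{itemize}
We write $\cO\sim\cO'$ for the equivalence relation generated by edge pivots, cycle reversals and cocycle reversals. These moves preserve $D_\cO$, while reversing a path from $q$ to $p$ adds $(q)-(p)$ to it.

\textbf{Graphs:} We regard a connected loopless graph $G$ as a network by giving the edge $e=uv$ the self-dual function
\[
\mu_e(x)=\tfrac12x(u)x(v)\quad\text{on}\quad\{x\in\Z^{\{u,v\}}:x(u)+x(v)=1\}.
\]
Then $g$ and $K$ have their usual values. A point $x$ of the domain lies in $B_e^f$ exactly when $x(u)-1\le f(u)-f(v)\le x(u)$. It follows that
\begin{equation}\label{floor}
m_e^f(u)=\lceil f(u)-f(v)\rceil\qquad\text{and}\qquad B_e^f\subset B_e^{\lfloor f\rfloor}.
\end{equation}
By the first formula, the support of a section contains all neighbors of its vertices, so every section is finite. By the second, a section can be rounded down to an integral section. Since $m^f=\Delta f$ for integral $f$, our rank is the Baker--Norine rank.

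For integral $f$ we have $P_e^f=m_e^f+\{0,(u),(v)\}$. We read these three points as saying that $e$ is unoriented, points to $u$, or points to $v$. In this way $(x,f)$ is an ordinary partial orientation, whose arcs are its oriented edges and whose divisor in the sense of \cite{Bac} is $D_{(x,f)}-\Delta f$.

\section{The generalized cycle--cocycle reversal system of a network}

The goal of this section is Theorem~\ref{equiv}. We begin with four known facts about a single edge, whose name we drop from the notation. They can be found in various forms in \cite{Mur}, and Lemma~\ref{compare} is the gross substitutes property \cite{FY}. We include the short proofs.

\begin{lemma}\label{exchange}
Let $x\in B^f$, $y\in B^h$ and $x(u)<y(u)$. There is a vertex $v$ with $x(v)>y(v)$ and $(h-f)(v)\le(h-f)(u)$, such that in the case of equality $x+(u)-(v)\in B^f$ and $y-(u)+(v)\in B^h$.
\end{lemma}

\begin{proof}
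Take $v$ from \eqref{EX}. The exchange lowers $\mu(x)+f\cdot x$ and $\mu(y)+h\cdot y$ by nonnegative amounts, and by \eqref{EX} their sum is at most $(h-f)(u)-(h-f)(v)$.
\end{proof}

\begin{lemma}\label{compare}
Let $f\le h$, let $S=\{v:f(v)=h(v)\}$, and let $x\in B^f$ and $y\in B^h$. We can arrange that $x\ge y$ on $S$ by changing only coordinates in $S$, either of $x$ within $B^f$ or, if we prefer, of $y$ within $B^h$. In particular, $m^h\le m^f$ on $S$.
\end{lemma}

\begin{proof}
If $x(u)<y(u)$ with $u\in S$, then the vertex $v$ of Lemma~\ref{exchange} lies in $S$ and equality holds. Performing the exchange on the chosen vector decreases $\|x-y\|_1$, and we repeat.
\end{proof}

Suppose that $f\ge s$ and $f(v)=s(v)$. Lowering $f$ to $s$ on $\supp s$ can only increase $m^f(v)$. Therefore a vector $s$ with non-empty support is a section of $D$ if and only if
\begin{equation}\label{touch}
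m^f(v)\le D(v)\quad\text{whenever $f$ is a potential with $f\ge s$ and $f(v)=s(v)$.}
\end{equation}

\begin{lemma}\label{shortcut}
Let $y\in B^f$, let $u_1,\dots,u_k$ be distinct, and let $v_i\ne u_i$. Suppose that $y+(u_i)-(v_j)$ lies in $B^f$ when $i=j$ and does not when $i<j$. Then $y+\sum_{i\in I}\bigl((u_i)-(v_i)\bigr)\in B^f$ for all $I\subset\{1,\dots,k\}$.
\end{lemma}

\begin{proof}
The hypothesis passes to subsets, so take $I=\{1,\dots,k\}$. By induction, $z=y+\sum_{i<k}((u_i)-(v_i))$ lies in $B^f$. Apply Lemma~\ref{exchange} at $u_k$ to $z$ and $y+(u_k)-(v_k)$. It gives $v\in\{u_1,\dots,u_{k-1},v_k\}$ such that $z+(u_k)-(v)$ and $y+(v)-(v_k)$ lie in $B^f$. The second membership forces $v=v_k$.
\end{proof}

\begin{lemma}\label{local}
A point $y\in\dom\mu$ lies in $B^f$ if and only if
\begin{equation}\label{ineq}
f(u)-f(v)\le\mu(y)-\mu\bigl(y+(u)-(v)\bigr)\quad\text{for all }u\ne v.
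\end{equation}
Moreover, $B^f=\{y\}$ if and only if all of these inequalities are strict.
\end{lemma}

\begin{proof}
Both conditions are clearly necessary. Assume \eqref{ineq}, and take $x\in B^f$ closest to $y$. If $x\neq y$, apply \eqref{EX}. The exchange does not improve $y$, so it produces a point of $B^f$ closer to $y$ than $x$, a contradiction. Thus $y\in B^f$. If $B^f$ has a second point, Lemma~\ref{exchange} gives an equality in \eqref{ineq}.
\end{proof}

The arcs of a full orientation $(y,f)$ correspond to the equalities in \eqref{ineq}, taken over all edges. We now treat Theorem~\ref{equiv} for a fixed potential.

\begin{lemma}\label{fixed}
If $(x,f)$ and $(x',f)$ have the same divisor, then the first can be turned into the second by edge pivots and cycle reversals.
\end{lemma}

\begin{proof}
We induct on $\sum_e\|x_e-x'_e\|_1$. Call a pair $(e,u)$ \emph{low} if $x_e(u)<x'_e(u)$, and \emph{high} if $x_e(u)>x'_e(u)$. A vertex belongs to a low pair if and only if it belongs to a high one. If $x_e+(u)\in P_e^f$ for some low pair $(e,u)$, then a pivot from a high pair at $u$ brings $x$ closer to $x'$. Suppose that there is no such pair and that $x\ne x'$.

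Choose $y_e,y'_e\in B_e^f$ above $x_e$ and $x'_e$, respectively. If $(e,u)$ is low, then $y_e(u)=x_e(u)<y'_e(u)$. Lemma~\ref{exchange} gives $v$ with $y_e(v)>y'_e(v)$ and $y_e+(u)-(v)\in B_e^f$. This vector does not dominate $x_e+(u)$, so $x_e(v)=y_e(v)$ and $(e,v)$ is high.

Call an arc $u\to v$ of $(y,f)$ with label $e$ \emph{useful} if $(e,u)$ is low and $(e,v)$ is high. We have shown that useful arcs exist and that the head of each is the tail of another. Take a shortest cycle of useful arcs, and let $u_i\to v_i$ be its arcs with a given label $e$. For $i\ne j$ we have $u_i\ne v_j$, and an arc $u_i\to v_j$ with label $e$ would be useful and would shorten the cycle. By Lemma~\ref{shortcut}, performing any subset of these exchanges on $y_e$ gives a point of $B_e^f$. Performing them on $x_e$ gives a vector below that point and above $x_e\wedge x'_e\ge m_e^f$. Hence the cycle is a directed cycle of $(x,f)$ which may be reversed, and its reversal brings $x$ closer to $x'$.
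\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
Equivalent partial orientations have the same divisor. Conversely, fix the divisor $D$ of some partial orientation, and let $X=D+\one$. Define
\[
W=\{f:m^f\le X\},\qquad U=\Bigl\{f:X\le\sum_ey_e\text{ for some full orientation }(y,f)\Bigr\}.
\]
Then $U\cap W$ is the set of potentials of the partial orientations with divisor $D$. We first show that it is connected.

By Lemma~\ref{compare}, $W$ is closed under $\vee$. The paths $t\mapsto f\vee(h+t\one)$, together with translation by constants, show that $W$ is connected. The set $U$ is closed by \eqref{near}, and we claim that it is closed under $\wedge$. Let $(y,f)$ and $(y',h)$ witness that $f,h\in U$. By Lemma~\ref{compare}, we can choose $z_e\in B_e^{f\wedge h}$ with $z_e\ge y'_e$ on $\{h\le f\}$, and then change it only on $\{f\le h\}$ so that $z_e\ge y_e$ there. Thus $\sum_ez_e\ge X$, as claimed.

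It follows that every potential $f$ has a least element $\pi(f)$ of $U$ above it. The map $\pi$ preserves order and commutes with adding constants, so it is continuous. We claim that $\pi(W)\subset W$. Let $f\in W$ and $h=\pi(f)$, and suppose that $m^h(v)>X(v)$. Then $h(v)>f(v)$ by Lemma~\ref{compare}. Put $h'=h-\epsilon(v)$ with $\epsilon>0$ small. By the same lemma, some full orientation $(z,h')$ has $\sum_ez_e\ge X$ away from $v$. This also holds at $v$, since $m^{h'}(v)>X(v)$ by \eqref{near}. So $f\le h'\in U$, contrary to the choice of $h$. We conclude that $U\cap W=\pi(W)$ is connected.

By Lemma~\ref{fixed}, each $f\in U\cap W$ determines a single equivalence class of partial orientations with divisor $D$. It remains to see that this class is locally constant. Let $(x,h)$ have divisor $D$, with $h$ so close to $f$ that \eqref{near} holds, and put $h_t=h\wedge(f+t\one)$. A point of $B_e^h$ satisfies \eqref{ineq} for both $h$ and $f+t\one$, and hence for $h_t$. Thus $B_e^h\subset B_e^{h_t}$, and each $(x,h_t)$ is a partial orientation. As $t$ decreases, $h_t$ moves from $h$ to $f$ plus a constant along finitely many segments with directions $-\chi_S$. Therefore $(x,h)\sim(x,f)$.
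\end{proof}

\section{Acyclic orientations and the augmenting algorithm}

In this section we show that acyclic orientations are the only obstructions to the existence of a section. We then give the algorithm which will produce our path reversals.

\begin{lemma}\label{generic}
A full orientation $(y,f)$ is acyclic if and only if there is a generic $\varphi$ with $B_e^\varphi=\{y_e\}$ for all $e$. In that case $\varphi$ can be taken arbitrarily close to $f$. In particular, acyclicity depends only on $y$, and $\cN=\{m^\varphi-\one:\varphi\text{ generic}\}$.
\end{lemma}

\begin{proof}
If there is no directed cycle, choose $\lambda\in\R^V$ strictly increasing along arcs. For small $\epsilon>0$, the potential $\varphi=f+\epsilon\lambda$ satisfies all of the inequalities \eqref{ineq} strictly. Conversely, if $\varphi$ satisfies them strictly, then $\varphi-f$ is strictly increasing along the arcs of $(y,f)$.
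\end{proof}

The next theorem extends the statement called RR1 in \cite{BN}. In place of Dhar's algorithm we use the lemma of Knaster, Kuratowski, and Mazurkiewicz \cite{KKM}. It says that closed subsets $C_v$ of the simplex with vertex set $V$ have a common point if, for each $S\subset V$, the face spanned by $S$ is covered by the $C_v$ with $v\in S$.

\begin{theorem}\label{RR1}
A divisor $D$ has no section if and only if $D\le\nu$ for some $\nu\in\cN$.
\end{theorem}

\begin{proof}
Suppose that $D\le m^\varphi-\one$, and let $s\in\T^V$ have non-empty support. After adding a constant to $\varphi$, we have $\varphi\ge s$ with equality at some vertex. So $s$ violates \eqref{touch}.

Now suppose that $D$ has no section. Let $\Sigma$ be the simplex of vectors $a\ge0$ with $a(V)=1$, so that $\log a\in\T^V$. Let $U_v$ be the set of $a\in\Sigma$ for which there is a potential $f\ge\log a$ with $f(v)=\log a(v)$ and $m^f(v)>D(v)$. These sets cover $\Sigma$ by \eqref{touch}, and $a(v)>0$ on $U_v$. They are also open. Indeed, given such $a$ and $f$, and $a'$ near $a$, put $f'(v)=\log a'(v)$ and $f'(u)=\max(f(u),\log a'(u))$ for $u\ne v$. Then $f'$ is near $f$, so it witnesses $a'\in U_v$ by \eqref{near}.

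Shrink this cover to a closed cover with $C_v\subset U_v$. The face spanned by $S$ misses every $C_v$ with $v\notin S$, so the $C_v$ have a common point $a$. All of its coordinates are positive, and Lemma~\ref{compare} gives $m^{\log a}\ge D+\one$. By \eqref{near}, a nearby generic potential satisfies the same inequality.
\end{proof}

We will need some control over the potential of the acyclic orientation.

\begin{lemma}\label{squeeze}
Suppose that $D$ has no section and that $D+\one$ has a finite section. Then there is an acyclic full orientation $(y,f)$ with $m^f\le D+\one\le\sum_ey_e$.
\end{lemma}

\begin{proof}
Let $X=D+\one$, and let $s$ be a potential with $m^s\le X$. Let $A$ be the set of potentials of acyclic full orientations $(y,f)$ with $\sum_ey_e\ge X$. It is invariant under adding constants, and it is non-empty by Theorem~\ref{RR1}. By \eqref{near} and Lemma~\ref{generic}, it is closed and contains every $h$ with $m^h\ge X$. Choose $f\in A$ with $f\ge s$ and $f(V)$ least.

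Suppose that $m^f(v)>X(v)$. Then $f(v)>s(v)$ by Lemma~\ref{compare}. By Lemma~\ref{generic} there are potentials $\varphi_j\to f$ with $m^{\varphi_j}\ge X$. Fix a small $\epsilon>0$ and put $h_j=\varphi_j-\epsilon(v)$. For large $j$, the inequality $m^{h_j}\ge X$ holds at $v$ by \eqref{near}, and it holds elsewhere by Lemma~\ref{compare}. Thus $f-\epsilon(v)\in A$, contrary to the choice of $f$.
\end{proof}

Call a divisor $X$ \emph{coverable} if $X\le\sum_ez_e$ for some $z_e\in\dom\mu_e$.

\begin{algorithm}\label{augment}
Augmenting algorithm
\end{algorithm}

\noindent\textbf{Input:} A full orientation $(y,f)$ and a coverable divisor $X$.

\noindent\textbf{Output:} A full orientation $(y',f')$ with $\sum_ey'_e\ge X$ and $m^{f'}\le m^f\vee(X-\one)$, reached by cocycle reversals and exactly $\deg^+(X-\sum_ey_e)$ path reversals.

\medskip

Write $Y$ for the current value of $\sum_ey_e$. A vertex $v$ has a \emph{deficit} if $Y(v)<X(v)$ and a \emph{surplus} if $Y(v)>X(v)$. While there is a deficit, choose a vertex $p$ which has one, and let $R$ be the set of vertices reachable from $p$. As long as $R$ contains no surplus, raise the potential uniformly on $R$ until an arc leaves $R$, and update $R$. Then reverse a shortest path from $p$ to the set of vertices with a surplus.

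\medskip

\noindent\textbf{Correctness:} Suppose that $R$ contains no surplus. No arc leaves $R$, so by Lemma~\ref{local} we keep a full orientation while raising the potential, up to the moment when an arc leaving $R$ appears. This moment arrives. Indeed, $Y(R)<X(R)$ and $X$ is coverable, so some $y_e(R)$ is not maximal on $\dom\mu_e$, and this $y_e$ cannot stay optimal forever. The arcs within $R$ persist, so $R$ grows.

During the raising, $m^f$ does not increase outside $R$, by Lemma~\ref{compare}. Every $v\in R$ either has a deficit or is the head of an arc within $R$, and in both cases $m^f(v)\le X(v)-1$. Finally, Lemma~\ref{shortcut} applies to the arcs of a shortest path which have a given label, taken in their order along the path. So the reversal is allowed, and it lowers $\deg^+(X-Y)$ by one. \qed

\begin{corollary}
A divisor $D$ belongs to a partial orientation if and only if $D+\one$ is coverable and has a finite section. It belongs to a sourceless partial orientation if and only if $D+\one$ is coverable and $D$ has a finite section.
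\end{corollary}

\begin{proof}
Necessity follows from the definitions. For sufficiency, run Algorithm~\ref{augment} with $X=D+\one$, starting from any full orientation whose potential is the given section. Then lower the $y'_e$ towards the $m_e^{f'}$ until their sum is $X$.
\end{proof}

\section{Path reversals and the Riemann--Roch formula for networks}

In this section we prove Theorems~\ref{path} and~\ref{RR}, specialize to graphs, and show that Theorem~\ref{path} is sharp. By Theorem~\ref{RR1}, the divisor $D-E$ has no section exactly when $E\ge D-\nu$ for some $\nu\in\cN$. Therefore
\begin{equation}\label{formula}
r(D)+1=\min_{\nu\in\cN}\deg^+(D-\nu).
\end{equation}
For graphs, Backman turns this formula into path reversals by passing to orientations in which a prescribed vertex reaches all of the others. Such orientations need not exist in a network. We instead start from the acyclic end and build the sequence backwards.

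\begin{proof}[Proof of Theorem~\ref{path}]
Write $\cO=(x,h)$, $D=D_\cO$, $X=D+\one$ and $r=r(D)$. Suppose that a sequence with $k$ path reversals leads to an acyclic partial orientation with divisor $D'$. Then $\deg^+(D-D')\le k$ and $D'\le\nu$ for some $\nu\in\cN$, so $k\ge r+1$ by \eqref{formula}.

For the converse, choose $E\ge0$ of degree $r+1$ such that $D-E$ has no section. We claim that $X-E$ has a finite section. For each $p$ with $E(p)>0$, the divisor $D-E+(p)$ has a section $s_p$. Its support contains $p$, as otherwise it would be a section of $D-E$. Add a constant to $s_p$ so that $s_p(p)>h(p)$, and let $s$ be the maximum of $h$ and all of the $s_p$. If $s(v)=s_p(v)$ for some $p$, then $m^s(v)\le(X-E)(v)$ by \eqref{touch}. Otherwise $s(v)=h(v)$ and $E(v)=0$, and Lemma~\ref{compare} gives $m^s(v)\le m^h(v)\le X(v)$. This proves the claim.

Lemma~\ref{squeeze} now gives an acyclic full orientation $(y,f)$ with
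\[
m^f\le X-E\le\sum_ey_e.
\]
By \eqref{formula}, we have $\deg^+(X-\sum_ey_e)=r+1$. The divisor $X$ is coverable because it comes from $\cO$. Run Algorithm~\ref{augment} on $(y,f)$ and $X$. It reverses $r+1$ paths and ends at some $(y',f')$.

Let $Q$ be the set of vertices which have a surplus at the end. The algorithm never creates a surplus, so each $w\in Q$ has one throughout. Hence the potential is never raised at $w$, and $w$ occurs on a reversed path only as its last vertex. Using Lemma~\ref{compare}, we see that every full orientation $(\tilde y,\tilde f)$ met during the run satisfies
\begin{equation}\label{keep}
\tilde y_e(w)-m_e^{\tilde f}(w)\ \ge\ \max\bigl(y'_e(w)-m_e^f(w),\,0\bigr)\qquad\text{for all $e$ and all }w\in Q.
\end{equation}
This includes the orientations met in the course of a cocycle reversal. It also includes those obtained by performing only some of the exchanges of a path, which are full orientations by Lemma~\ref{shortcut}.

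Since $m^f\le X$, the sum over $e$ of the right side of \eqref{keep} is at least $\sum_ey'_e(w)-X(w)$. We can therefore write
\[
\sum_ey'_e-X=\sum_ez_e,
\]
where each $z_e$ is a nonnegative integer vector, zero outside $Q$, and $z_e(w)$ is at most the right side of \eqref{keep}. Then every $(\tilde y-z,\tilde f)$ is a partial orientation.

Subtract $z$ from the whole run and read it backwards. Each cocycle reversal is still a cocycle reversal. After a path has been reversed, any one of its exchanges can be undone separately. So the opposite path is a directed path, and undoing the step is a path reversal. We have found a sequence of cocycle reversals and $r+1$ path reversals from $(y'-z,f')$ to the acyclic partial orientation $(y-z,f)$. The divisor of $(y'-z,f')$ is $D$, so $\cO\sim(y'-z,f')$ by Theorem~\ref{equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RR}]
The maximizers for $\mu_e^*$ at the potential $-f$ form the set $\chi_{V_e}-B_e^f$. By Lemma~\ref{generic}, the divisors of the acyclic full orientations of $H^*$ are thus the $K-\nu$ with $\nu\in\cN$. Applying \eqref{formula} to $H^*$ gives
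\[
r_{H^*}(K-D)+1=\min_{\nu\in\cN}\deg^+(\nu-D).
\]
For every $\nu\in\cN$ we have $\deg^+(D-\nu)-\deg^+(\nu-D)=\deg(D)-g+1$. Comparison with \eqref{formula} for $H$ completes the proof.
\end{proof}

In the next corollary and example, orientations and moves have their ordinary meaning, as in \cite{Bac}.

\begin{corollary}\label{graphs}
Every partial orientation $\cO$ of a connected loopless graph is equivalent to one which can be made acyclic by directed cut reversals and $r(D_\cO)+1$ directed path reversals, with the set of unoriented edges fixed throughout.
\end{corollary}

\begin{proof}
By \eqref{floor} we have $P_e^f\subset P_e^{\lfloor f\rfloor}$, so a partial orientation $(x,f)$ of the network gives an ordinary one, $(x,\lfloor f\rfloor)$. This map takes pivots, cycle reversals and path reversals to ordinary ones, and it preserves acyclicity by Lemma~\ref{generic}. During a cocycle reversal, $\lfloor f\rfloor$ makes finitely many jumps, each between integral potentials $h$ and $h+\chi_A$. Let $e=uv$ with $u\in A$ and $v\notin A$. The only point of $P_e^h\cap P_e^{h+\chi_A}$ is $m_e^h+(u)=m_e^{h+\chi_A}+(v)$, so the jump reverses a consistently oriented cut. Now apply Theorem~\ref{path} to $\cO$ with the potential $0$.
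\end{proof}

\begin{example}\label{chain}
Cut reversals between the path reversals cannot be avoided. Take $k$ copies of $K_4$ with vertices $a_i,b_i,c_i,d_i$, oriented by $a_i\to c_i\to b_i\to d_i\to a_i$, $a_i\to b_i$ and $c_i\to d_i$. For $i<k$, add an edge $d_i\to a_{i+1}$ and a path $b_{i+1}\to w_i\to c_i$. Call this full orientation $\cO$. Let $\varphi$ take the values $1.5i+(0,\,0.01,\,0.02,\,0.03,\,0.75)$ on $(a_i,b_i,c_i,d_i,w_i)$. Then $\varphi$ is generic, and \eqref{floor} gives
\[
D_\cO-(m^\varphi-\one)=(a_1)+(b_1)-(c_k)-(d_k).
\]
So two path reversals suffice.

On the other hand, $\cO$ is strongly connected, so every equivalent orientation has the same indegrees. The indegree of a vertex in a copy of $K_4$ exceeds its number of edges outside that copy. In an acyclic orientation, each copy has a vertex which receives no edge from within the copy, and whose indegree is therefore smaller than in $\cO$. Also, a full orientation equivalent to an acyclic one is itself acyclic. Hence at least $k$ path reversals are needed if no cut is reversed between the first and the last of them.
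\end{example}

The definitions of Section~\ref{notation} make sense without the exchange axiom, but the theory does not survive its removal.

\begin{theorem}\label{converse}
Let $\mu:\{0,1\}^V\to\T$ have a non-empty domain of constant degree, and suppose that $\mu$ is not a valuated matroid. Then Theorem~\ref{path} fails for some network which consists of $\mu$ and valuated matroids with two ends.
\end{theorem}

\begin{proof}
A function with finite domain is M-concave if all of its sets of maximizers $B^f$ satisfy the exchange axiom \cite[Theorem~6.30]{Mur}. A set of $0/1$ vectors of constant degree does so if every edge of its convex hull is parallel to some $(u)-(v)$ \cite{GGMS}. Hence some $B^f$ has an edge in another direction, and after perturbing $f$ we may assume that $B^f=\{x,x'\}$ consists of its endpoints. There are distinct $u$ and $v$ at which $x$ is $1$ and $x'$ is $0$.

For each $w\ne v$, add an edge with domain $\{(v),(w)\}$ and respective values $-f(v)$ and $-f(w)$. For small $\epsilon>0$, the potential $f+2\epsilon(u)-\epsilon(v)$ is generic, and it selects $x$ and all of the $(w)$. The resulting full orientation has no arcs, so it is acyclic. Its divisor is $x-(v)\ge x\wedge x'=m^f$, which has the section $f$ and hence has nonnegative rank.
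\end{proof}

\section{A Grassmann formula for tropical linear spaces}

In this section we apply Theorem~\ref{RR} to networks with two edges. Let $\mu$ be a valuated matroid of rank $\rho$ on a set $N$, and identify subsets of $N$ with their incidence vectors. Let $L(\mu)$ be the set of $a\in\T^N$ such that, for every $A\subset N$ of size $\rho-1$, the maximum
\[
\max_{j\notin A}\bigl(\mu(A+j)+a(j)\bigr)
\]
is $-\infty$ or is attained at least twice. The sets $L(\mu)$ are the \emph{tropical linear spaces} \cite{Spe}. The space $L(\mu)$ is closed under $\vee$, its dimension is $|N|-\rho$, and its orthogonal complement is $L(\mu)^\perp=L(\mu^*)$. We write $B_\mu^f$ and $m_\mu^f$ for the maximizers of $\mu$ at $f$ and their minimum.

\begin{lemma}\label{linear}
For $s\in\T^N$ and $i\in\supp s$, the following are equivalent.
\begin{enumerate}
\item[(i)] $m_\mu^f(i)=0$ for every potential $f$ which agrees with $s$ on $\supp s$.
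\item[(ii)] There is $a\in L(\mu)$ with $a\le s$ and $a(i)=s(i)$.
\end{enumerate}
In particular, $s\in L(\mu)$ if and only if \textup{(i)} holds for all $i\in\supp s$.
\end{lemma}

\begin{proof}
Assume (i). There are finitely many bases, so some basis $C\not\ni i$ lies in $B_\mu^f$ for a sequence of such potentials $f$ decreasing to $s$. Put $a(j)=s(i)+\mu(C+i-j)-\mu(C)$ for $j\in C+i$, and $a(j)=-\infty$ otherwise. Optimality of $C$ gives $a\le f$ along the sequence, so $a\le s$. If $\mu(A+j)+a(j)$ is finite, then \eqref{EX}, applied at $j$ to $C+i-j$ and $A+j$, gives another index whose term is at least as large. Thus $a\in L(\mu)$.

Assume (ii), take $f$ as in (i), and let $C\in B_\mu^f$ contain $i$. The condition on $a$ for $A=C-i$ gives $j\notin C$ with $\mu(A+j)+a(j)\ge\mu(C)+a(i)$. As $f(j)\ge a(j)$ and $f(i)=a(i)$, the basis $A+j$ also lies in $B_\mu^f$, and it avoids $i$. The last assertion holds because $L(\mu)$ is closed under $\vee$.
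\end{proof}

\begin{proof}[Proof of Theorem~\ref{grassmann}]
Write $L_j=L(\mu_j)$, and let $H$ have the two edges $\mu_1$ and $\mu_2$, each with all of $V=\{1,\dots,n\}$ as its ends. Then $K=0$ and $1-g=d_1+d_2-n$. Let $E\ge0$. By Lemma~\ref{linear} and the inequalities $m_e^f\ge0$, the sections of $-E$ are the vectors of $L_1\cap L_2$ with non-empty support on which $E$ vanishes. Hence $r_H(0)+1=\tau(L_1\cap L_2)$, and likewise $r_{H^*}(0)+1=\tau(L_1^\perp\cap L_2^\perp)$. Apply Theorem~\ref{RR} with $D=0$.
\end{proof}

One cannot replace $\tau$ by polyhedral dimension. For two distinct tropical lines in the plane which share a ray, the left side would become $2-0$, while the right side is $1$.

\section{Vector bundles on metric graphs}\label{bundles}

We finish with a Riemann--Roch theorem in higher rank. Let $\Gamma$ be a metric graph of genus $g(\Gamma)$, with a connected loopless model $G$ and edge lengths $\ell_e$. Fix $n\ge1$. Over each vertex $u$ of $G$ take a set $F_u$ of size $n$, and let $V$ be the disjoint union of these sets. A \emph{matroidal bundle} of rank $n$ is a pair $\mathcal E=(\mu,D)$, where $D\in\Z^V$ and, for each edge $e=uv$, $\mu_e$ is a valuated matroid on $F_u\cup F_v$ in which $F_u$ and $F_v$ are both bases. For instance, an invertible matrix $M$ over a non-Archimedean field gives such a matroid through the logarithms of the absolute values of the maximal minors of $(M\mid I)$. Monomial matrices, which are the ones allowed in \cite{GUZ}, give direct sums of $n$ matroids with two elements each. We put
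\[
\deg\mathcal E=\deg(D),\qquad\omega\otimes\mathcal E^*=(\mu^*,K-D),
\]
where $K(i)=\deg_G(u)-2$ for $i\in F_u$.

A \emph{global section} of $\mathcal E$ consists of $s\in\T^V$ with non-empty support and, on each edge $e\cong[0,\ell_e]$, a vector of tropical Laurent polynomials
\[
\sigma_e(t)=\bigvee_k(a_k+kt\one),\qquad a_k\in L(\mu_e),
\]
where $k$ runs over finitely many integers. For $i\in F_u$ and each edge $e$ at $u$, the $i$th coordinate of $\sigma_e$ must take the value $s(i)$ at $u$. If $s(i)$ is finite, the outgoing slopes of these coordinates at $u$ must add up to at least $-D(i)$. Let $h^0(\mathcal E)$ be the least degree of a divisor $E\ge0$ on $V$ such that $(\mu,D-E)$ has no global section.

For $n=1$ and trivial valuations, the global sections are the rational functions $\sigma$ on $\Gamma$ with $D+\operatorname{div}(\sigma)\ge0$. In that case $h^0-1$ is the usual rank on $\Gamma$, because the vertices of a loopless model form a rank-determining set \cite{Luo}.

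\begin{theorem}\label{bundleRR}
For every matroidal bundle $\mathcal E$ of rank $n$ on $\Gamma$,
\[
h^0(\mathcal E)-h^0(\omega\otimes\mathcal E^*)=\deg\mathcal E+n\bigl(1-g(\Gamma)\bigr).
\]
\end{theorem}

\begin{proof}
We replace each edge $e=uv$ by an M-concave function $\hat\mu$ with ends $F_u\cup F_v$. Write $\mu=\mu_e$ and $\ell=\ell_e$, and place $u$ at $t=0$. For $f\in\T^V$ and $k\in\Z$, let $f_k=f-k\ell\chi_{F_v}$. Let $b_k=\chi_{F_u}$ for $k>0$, let $b_k=\chi_{F_v}$ for $k<0$, and let $b_0=0$. Put $w_k(x)=\mu(x)-k\ell\,x(F_v)-c_k$, where $c_0=0$ and the other constants make $w_k(b_k)=0$. Define
\[
\hat\mu(x)=\sup\Bigl\{\sum_kw_k(x_k):\ x_k=b_k\text{ for almost all }k,\ \ \sum_k(x_k-b_k)=x\Bigr\}.
\]
Fix a potential $f$. The maximizers of $w_k(x)+f\cdot x$ form the set $B_\mu^{f_k}$, which is $\{b_k\}$ for large $|k|$. The loss from choosing a non-maximizer is bounded below by a positive number independent of $k$. Hence $\hat\mu(x)+f\cdot x$ is bounded above, and
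\begin{equation}\label{sum}
B_{\hat\mu}^f=\sum_k\bigl(B_\mu^{f_k}-b_k\bigr).
\end{equation}
The supremal convolution of finitely many M-concave functions with finite domains is M-concave \cite[Theorem~6.13]{Mur}. The function $\hat\mu$ is an increasing limit of such convolutions, and \eqref{EX} passes to the limit because $V$ is finite.

We obtain a network $H$ with $\rho(\hat\mu_e)=n$ for all $e$. Its canonical divisor is $K$, and its genus satisfies $1-g=n(1-g(\Gamma))$. Since $b_k+b_{-k}=\chi_{F_u\cup F_v}$ for $k\ne0$, formula \eqref{sum} shows that $\widehat{\mu^*}$ and $(\hat\mu)^*$ have the same maximizers at every potential. By Theorem~\ref{RR}, it now suffices to show that $s$ extends to a global section of $(\mu,D)$ if and only if it is a section of $D$ on $H$.

Let $i\in F_u\cap\supp s$. By Lemma~\ref{compare}, $m_\mu^{f_k}(i)$ is nondecreasing in $k$, and it goes from $0$ to $1$. So \eqref{sum} gives
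\[
m_{\hat\mu}^f(i)=-\max\{k:m_\mu^{f_k}(i)=0\}.
\]
Let $\kappa_e(i)$ be the largest $k$ for which some $a\in L(\mu)$ satisfies $a\le s_k$ on $F_u\cup F_v$ and $a(i)=s(i)$, with $\kappa_e(i)=-\infty$ if there is none. By Lemma~\ref{linear}, the supremum of $m_{\hat\mu}^f(i)$ over the potentials which agree with $s$ on $\supp s$ is $-\kappa_e(i)$. The set \eqref{sum} does not change when $u$ and $v$ are interchanged, so the same discussion applies to $i\in F_v$. All of these suprema are approached together as $f$ decreases to $s$. Thus $s$ is a section of $D$ if and only if
\begin{equation}\label{slopes}
D(i)+\sum_e\kappa_e(i)\ge0\qquad\text{for all }i\in\supp s,
\end{equation}
where the sum is over the edges which have $i$ as an end.

If $\sigma_e$ has the boundary values prescribed by $s$, then each of its terms satisfies $a_k\le s_k$. Its outgoing slope in the coordinate $i\in F_u\cap\supp s$ is the largest $k$ with $a_k(i)=s(i)$, and so is at most $\kappa_e(i)$. The same holds at $v$, so a global section satisfies \eqref{slopes}. Conversely, if \eqref{slopes} holds, then all $\kappa_e(i)$ are finite. For each end $i\in\supp s$ of $e$, choose a term which attains $\kappa_e(i)$, and let $\sigma_e$ be the maximum of these terms. It has the prescribed boundary values and the outgoing slopes $\kappa_e(i)$, so we obtain a global section.
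\end{proof}

The proof identifies $h^0(\mu,D)$ with $r_H(D)+1$. Theorem~\ref{path} therefore also computes $h^0$ by path reversals whenever $D$ is the divisor of a partial orientation of $H$.

\end{document}
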